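\documentclass[reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Hyperbolic $3$-manifolds determined by their volumes]
{On hyperbolic $3$-manifolds determined by their volumes:
a proof without primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hodgson and Masai proved that infinitely many Dehn fillings on the figure
eight knot complement share their volume with no other orientable hyperbolic
$3$-manifold. Their proof uses Dirichlet's theorem on primes in arithmetic
progressions and the arithmetic of binary quadratic forms. We give a short
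proof in which these are replaced by the fact that two independent lattice
vectors span at least the area of a fundamental domain. The proof shows that
a positive proportion of the integer surgeries on the knot are determined by
their volumes. The same method recovers the companion theorem of Hodgson and
Masai for cusped manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $N(v)$ be the number of hyperbolic $3$-manifolds of volume $v$.
Throughout, hyperbolic manifolds are complete, orientable and of finite
volume, and homeomorphisms may reverse orientation. By the theory of
J{\o}rgensen and Thurston \cite{Th,Gr}, $N(v)$ is always finite. Exact values
are harder to obtain. Gabai, Meyerhoff and Milley \cite{GMM,Mi} showed that
the Weeks manifold alone has the least volume. Cao and Meyerhoff \cite{CM}
showed that the least volume $v_\omega=2.0298\ldots$ of a cusped manifold is
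attained only by the figure eight knot complement $m004$ and its sister
$m003$. For two cusps, Agol \cite{Ag} showed that the least volume
$v_{\omega^2}=3.6638\ldots$ is attained only by the Whitehead link complement
$m129$ and the $(-2,3,8)$-pretzel link complement $m125$.

The main theorem of Hodgson and Masai \cite[Theorem 3.1]{HM} states that
infinitely many Dehn fillings on $m004$ have a volume $v$ with $N(v)=1$. They
use the leading term of the Neumann--Zagier formula \cite{NZ}, by which the
volume determines the squared length $a^2+12b^2$ of the filling slope up to a
bounded error. They then construct prime values of this form that are far
from all competing values. The construction uses Euler's theorem on primes
$x^2+3y^2$, quadratic reciprocity, the Chinese remainder theorem and
Dirichlet's theorem.

Later work of Jeon \cite{Je} and Jeon--Oh \cite{JO} bounds the number of
fillings of equal volume on a fixed $1$-cusped manifold, by o-minimal methods.
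These bounds do not give uniqueness. In the opposite direction, \cite{HM} also
constructs exponentially many link complements of equal volume. That result
was improved by Millichap \cite{Mil}, and we do not discuss it here.

\medskip
Our first result (Theorem \ref{closed}) is the main theorem of \cite{HM} in a
stronger form, with a proof that uses none of the four arithmetic theorems
above. For one of the two parities, all but $O(\log X)$ of the positive
integers $n\le X$ of that parity give a surgery $m004(n,1)$ that is determined
by its volume.

The proof uses one more term of the Neumann--Zagier formula, which for $m004$
is already computed in \cite{NZ}. This term depends on the direction of the
slope. With one easily handled exception, it confines competing slopes to
sectors too thin to hold more than a bounded number of them. No volume
calculation for $m003$ is needed.

\medskip
Our second result (Theorem \ref{cusped}) is a new proof of
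\cite[Theorem 4.1]{HM}, which says that infinitely many fillings on one cusp
of $m125$ are determined by their volumes among cusped manifolds.

\medskip
Several ingredients are taken from earlier work. The reduction to fillings on
two manifolds, the use of the reciprocal of the change in volume, and the use
of parity to exclude $m003$ all come from \cite{HM}. The second term of the
volume formula is used to compare particular fillings in \cite{AD} and
\cite[\S4]{HM}. Sorting pairs of slopes by the difference of their squared
lengths, and then examining higher order terms, is the starting point of
\cite{Je}. Our spacing estimate is the classical one for Farey fractions.
What we add is to take slopes along a ray on which the second term is
extremal, and to count the slopes that can compete with them.

\medskip
Section \ref{general} contains the counting argument. We apply it to $m004$
in section \ref{fig8} and to $m125$ in section \ref{pretzel}. Section
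\ref{questions} lists two questions.

\section{Dehn fillings of equal volume}\label{general}

We use the following standard results of Thurston and J{\o}rgensen
\cite{Th,Gr}. All but finitely many Dehn fillings on a given cusp are
hyperbolic, and hyperbolic Dehn filling strictly decreases volume. Moreover:

\begin{enumerate}
\item[(JT)] If the volumes of a sequence of hyperbolic $3$-manifolds increase
strictly to a finite limit $V$, then a subsequence is obtained by Dehn filling
one or more cusps of a single hyperbolic $3$-manifold of volume $V$.
\end{enumerate}

Let $M$ be a hyperbolic $3$-manifold with a chosen cusp; any other cusps are
kept complete. Let $u,v$ be the logarithmic holonomies of a basis for the
homology of the cusp. Neumann and Zagier show that $v=c_1u+c_3u^3+\cdots$,
where the cusp torus is similar to $\C/(\Z+c_1\Z)$. We choose signs so that
$\im c_1>0$. Their formula \cite[equation (62)]{NZ} for the $(a,b)$ filling is
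\begin{equation}\label{NZ}
\vol M-\vol M(a,b)=\frac{\pi^2\im c_1}{|\zeta|^2}
-2\pi^4\im\frac{c_3}{\zeta^4}+O(|\zeta|^{-6}),
\qquad \zeta=a+bc_1 .
\end{equation}

It is convenient to rescale and rotate. Fix $A>0$, write
$c_3=i|c_3|e^{4i\alpha}$, and put
\[
w=\sqrt{A/\im c_1}\;e^{-i\alpha}\zeta,\qquad
\kappa=\frac{2\pi^2A\,|c_3|}{(\im c_1)^2}.
\]
As $(a,b)$ runs over $\Z^2$, the vectors $w$ form a lattice $\Lambda$ of
coarea $A$. Slopes correspond to primitive vectors up to sign, and we write
$M(w)$ for $M(a,b)$. Taking reciprocals in \eqref{NZ} gives
\begin{equation}\label{F}
\frac{\pi^2A}{\vol M-\vol M(w)}=|w|^2+\kappa\cos(4\arg w)+O(|w|^{-2}).
\end{equation}
After enlarging the implied constant, this holds for every hyperbolic filling.

\medskip\noindent
{\bf Key Idea.} If squared lengths are integers, then the volume determines
$\kappa\cos(4\arg w)$ modulo $1$, up to an error $O(|w|^{-2})$. Away from the
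extrema of the cosine, this fixes $\arg w$ to the same accuracy, up to
finitely many choices. But the directions of primitive vectors of this size
are spaced at least a constant times $|w|^{-2}$ apart.

\medskip
From now on $X$ is a large real number, and implied constants do not depend
on $X$ or on the slopes. For a fixed $C>0$, let
\[
B_X=\{z\in\C : X\le\re z\le 2X,\ |\im z|\le C\}.
\]

\begin{prop}\label{count}
Let $M,M'$ be hyperbolic $3$-manifolds of the same volume, possibly equal, each
with a chosen cusp. Define $\Lambda,\kappa$ and $\Lambda',\kappa'$ as above,
using the same $A$, and assume that all vectors in $\Lambda$ and $\Lambda'$
have integer squared length. Then all but $O(1)$ of the primitive vectors
$z\in\Lambda\cap B_X$ have the following property. Whenever $M'(w)$ is
hyperbolic with $\vol M'(w)=\vol M(z)$,
\begin{enumerate}
\item[(a)] the integer $|w|^2-|z|^2$ equals $\kappa+\kappa'$ or
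$\kappa-\kappa'$;
\item[(b)] if $\kappa'=\kappa$ and $2\kappa\notin\Z$, then $|w|=|z|$ and $w$
lies within distance $O(1)$ of the real or the imaginary axis.
\end{enumerate}
\end{prop}

\begin{proof}
For $z\in B_X$ we have $\arg z=O(X^{-1})$, so $\cos(4\arg z)=1+O(X^{-2})$.
Suppose that $\vol M'(w)=\vol M(z)$. By \eqref{F}, the integer
$j=|w|^2-|z|^2$ is bounded. Hence $X/2\le|w|\le3X$, and \eqref{F} gives
\begin{equation}\label{angle}
\kappa'\cos(4\arg w)=\kappa-j+O(X^{-2}).
\end{equation}

(a) Fix one of the finitely many possible $j$ with $|\kappa-j|\ne\kappa'$. If
$|\kappa-j|>\kappa'$, then \eqref{angle} is impossible for large $X$. If
$|\kappa-j|<\kappa'$, then the equation $\kappa'\cos4\theta=\kappa-j$ has eight
roots modulo $2\pi$, all simple. So \eqref{angle} confines $\arg w$ to eight
arcs of length $O(X^{-2})$. Two distinct primitive vectors $w_1,w_2$ with
arguments in the same arc are linearly independent. If both have length at
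most $3X$, the angle $\delta$ between them therefore satisfies
\[
A\le|w_1||w_2|\sin\delta\le 9X^2\delta .
\]
This leaves only $O(1)$ possibilities for $w$. Each pair $(j,w)$ determines
$|z|$, and $z=|z|+O(1)$, so only $O(1)$ vectors $z$ arise in this way. For all
other $z$ we must have $|\kappa-j|=\kappa'$.

(b) By (a), $j$ is $0$ or $2\kappa$, so $j=0$. Since $\kappa\ne0$, equation
\eqref{angle} now gives $\sin^2(2\arg w)=O(X^{-2})$. Thus $\arg w$ is within
$O(X^{-1})$ of a multiple of $\pi/2$.
\end{proof}

\section{Integer surgery on the figure eight knot}\label{fig8}

In this section $M=m004$, with the standard meridian and longitude, and
$M'=m003$.

\begin{thm}\label{closed}
There is an $\epsilon\in\{0,1\}$ such that, for all but $O(1)$ of the integers
$n\equiv\epsilon\pmod 2$ in $[X,2X]$, every hyperbolic $3$-manifold with the
volume of $M(n,1)$ is homeomorphic to $M(n,1)$.

In particular, there are hyperbolic Dehn fillings $M(a_i,b_i)$ with
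$a_i^2+12b_i^2\to\infty$, each of which is the only orientable hyperbolic
$3$-manifold of its volume.
\end{thm}

We take $A=2\sqrt3$. For $M$, Neumann and Zagier \cite[p.~331]{NZ} find
$c_1=2\sqrt{-3}$ and $c_3=2\sqrt{-3}/3$. So we may take $\alpha=0$, and
\[
\Lambda=\Z+2\sqrt{-3}\,\Z,\qquad \kappa=2\pi^2/3,\qquad
2\kappa=13.15\ldots\notin\Z .
\]
The knot is amphichiral, so the fillings $M(\pm a,\pm b)$ are all
homeomorphic.

The cusp of $M'$ is a regular hexagonal torus \cite{We}. At area $2\sqrt3$ its
squared lengths are the numbers $4(a^2+ab+b^2)$, which are even. We do not
need the value of $\kappa'$.

\begin{proof}[Proof of Theorem \ref{closed}]
Since $2\kappa\notin\Z$, at most one of $\kappa+\kappa'$ and $\kappa-\kappa'$
is an integer. Choose $\epsilon$ so that neither is an integer congruent to
$\epsilon$ modulo $2$. Let $n\equiv\epsilon\pmod2$ lie in $[X,2X]$, and put
$z=n+2\sqrt{-3}$, so that $M(z)=M(n,1)$. Apply Proposition \ref{count} with
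$C=4$ to the pairs $(M,M')$ and $(M,M)$, and discard the $O(1)$ exceptional
values of $n$.

By \cite{CM}, $M$ and $M'$ are the only cusped manifolds of volume $v_\omega$.
So by (JT), every hyperbolic $3$-manifold with volume less than $v_\omega$ and
sufficiently close to it is a filling on $M$ or $M'$. For large $X$, this
applies to any $Y$ with $\vol Y=\vol M(z)$.

If $Y=M'(w)$, then $|w|^2-|z|^2\equiv n\equiv\epsilon\pmod2$, which contradicts
part (a) of the proposition. Hence $Y=M(a,b)$, where we may take $a,b\ge0$. By
part (b),
\[
a^2+12b^2=n^2+12,\qquad\text{and either } b=O(1)\text{ or }a=O(1).
\]

If $b=O(1)$, then $(a-n)(a+n)=O(1)$. For large $X$ this forces $a=n$, and then
$b=1$. So $Y$ is homeomorphic to $M(n,1)$.

If $a=O(1)$, then $n=b\sqrt{12}+O(X^{-1})$. When two integers of this form
differ by $d>0$, we have $d=m\sqrt{12}+O(X^{-1})$ for some $m\in\Z$, and so
\[
1\le|d^2-12m^2|=O(d/X).
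\]
Such integers are therefore at least a constant times $X$ apart, and only
$O(1)$ of them lie in $[X,2X]$. Discarding these too completes the proof.
\end{proof}

\begin{rmk}\label{two}
The volume calculation for $m003$ in \cite[Example 5.2]{HM}, which we have not
used, sharpens the conclusion. It gives $\kappa'=\kappa$ and
$\Lambda'=\{a+b\sqrt{-3}: a\equiv b \bmod 2\}$. Thus we can take $\epsilon=1$.

Now let $n$ have either parity; the treatment of fillings on $M$ did not depend
on it. Proposition \ref{count}(b) applies to $M'$ as well. The last two
paragraphs of the proof, with $a^2+3b^2$ in place of $a^2+12b^2$, leave only
$w=\pm n\pm2\sqrt{-3}$. These are primitive vectors of $\Lambda'$ exactly when
$4\mid n$. In that case they give a single manifold \cite[\S3]{HM}, whose volume
does equal that of $M(n,1)$ (see \cite{HMW} and \cite[Example 5.2]{HM}). For
large $n$ the two manifolds are distinct, since removing their shortest
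geodesics gives $M'$ and $M$. So for all but $O(1)$ integers $n\in[X,2X]$,
\[
N(\vol M(n,1))=
\begin{cases}2&\text{if }4\mid n,\\ 1&\text{otherwise.}\end{cases}
\]
\end{rmk}

\section{Dehn filling on the $(-2,3,8)$-pretzel link complement}\label{pretzel}

Now let $M=m125$ and $M'=m129$. In both manifolds the two cusps are exchanged
by a symmetry, so we may fix the cusp to be filled.

\begin{thm}[Hodgson--Masai]\label{cusped}
There are hyperbolic Dehn fillings $M(a_i,b_i)$ on one cusp of $M$, with
$a_i^2+b_i^2\to\infty$, each of which is the only orientable cusped hyperbolic
$3$-manifold of its volume.
\end{thm}

We take $A=2$. For $M$, Aaber and Dunfield \cite{AD} find $c_1=i$ and
$c_3=(-3+i)/48$, and $M$ has a symmetry acting on $\Lambda$ as multiplication
by $i$ (see \cite[\S2]{AD}). The squared lengths in $\Lambda$ are
$2(a^2+b^2)$, and $\kappa=\sqrt{10}\,\pi^2/12$. We have
$e^{4i\alpha}=(1+3i)/\sqrt{10}\notin\Q(i)$, whereas $\zeta^4/|\zeta|^4\in\Q(i)$
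for every nonzero $\zeta\in\Z[i]$. Hence \emph{no nonzero vector of $\Lambda$
lies on the real or the imaginary axis}.

For $M'$, Neumann and Reid \cite{NR} give the holonomies in terms of a
parameter $x$ near $i$. With our choice of signs they are
\[
u=\log x+\log(x+1)-\log(x-1),\qquad v=2\pi i-4\log x .
\]
Putting $x=ie^t$ gives $v=-4t$ and $du/dt=1+i/\cosh t$. So
$u=(1+i)t-it^3/6+\cdots$, and inverting gives $c_1=-2+2i$ and $c_3=i/6$, in
agreement with \cite[\S5]{HM}. The squared lengths in $\Lambda'$ are therefore
integers, and $\kappa'=\pi^2/6$. Thus
\begin{equation}\label{numbers}
2\kappa=5.20\ldots,\qquad \kappa+\kappa'=4.24\ldots,\qquad
\kappa-\kappa'=0.95\ldots.
\end{equation}

\begin{proof}[Proof of Theorem \ref{cusped}]
We first find many primitive vectors in $B_X$. The real axis has irrational
slope with respect to $\Lambda$, so continued fractions give arbitrarily long
primitive vectors $p\in\Lambda$ with $\arg p=O(|p|^{-2})$. Extend $p$ to a
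basis $p,q$ and put $X=|p|^2$. The primitive vectors $q+mp$, $m\in\Z$, are
spaced $|p|$ apart on a line parallel to $p$, at distance $2/|p|$ from the
origin. So at least $|p|-1$ of them lie in $B_X$, for a suitable $C$
independent of $p$. When $|p|$ is large, we can therefore choose one of them,
$z$, that is not exceptional in Proposition \ref{count} for either $(M,M')$ or
$(M,M)$.

By \cite{Ag} and the decrease of volume under filling, $M$ and $M'$ are the
only manifolds of volume $v_{\omega^2}$ with at least two cusps. So by (JT),
for large $X$ any cusped $Y$ with $\vol Y=\vol M(z)$ is a filling on one cusp
of $M$ or $M'$. Part (a) of the proposition and \eqref{numbers} exclude $M'$.

Hence $Y=M(w)$, and part (b) gives $|w|=|z|$. After multiplying $w$ by a power
of $i$, it also gives $\re w>0$ and $\im w=O(1)$. Then
$(\re w)^2-(\re z)^2=O(1)$, so $w-z$ is a vector of $\Lambda$ with bounded
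length and with real part $O(X^{-1})$. There are only finitely many nonzero
lattice vectors of bounded length, and none has real part zero. So $w=z$ once
$X$ is large.
\end{proof}

\section{Two open questions}\label{questions}

\begin{enumerate}
\item Are there only finitely many exceptional $n$ in Remark \ref{two}?

\smallskip\noindent
Our argument bounds their number in each interval $[X,2X]$ but does not locate
them. Positive answers to \cite[\S9, Question 4]{HM} would imply finiteness.

\medskip
\item Is there a version of Proposition \ref{count} for cusp shapes that are
not imaginary quadratic?

\smallskip\noindent
Integrality enters the count by restricting $|w|^2-|z|^2$ to finitely many
values. A substitute for this would bear on \cite[\S9, Question 5]{HM}.
\end{enumerate}

\end{document}
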